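# A short proof of Sharland's theorem on obstructed matings of cubic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharland proved that every postcritically finite cubic polynomial in a periodic limb of $\mathcal S_1$ with a rotation number has a non-mateable partner outside the conjugate limb. We prove this by comparing the lengths of $2q$ arcs of the circle. The proof uses no parameter rays, no classification of rotation sets and no counting of limbs, and it exhibits the obstruction as a single curve.

## 1. The theorem

Milnor's family $\mathcal S_1$ consists of the polynomials
$$F_a(z)=z^3-3a^2z+2a^3+a=(z-a)^2(z+2a)+a,$$
with marked fixed critical point $a$ and free critical point $-a$. We abbreviate "postcritically finite" to PCF. The limbs $\mathcal L^\pm_\tau$ and the notion of mateability are recalled in §2.

Fix a cycle $0\le t_1<\dots<t_q<1$ of the doubling map on $\mathbb R/\mathbb Z$ that has a rotation number $p/q$. This means that
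$$2t_j=t_{j+p}\qquad(\text{indices mod } q).$$
The cycle $\{0\}$, with $q=1$, is allowed.

**Theorem** (Sharland [S, Theorem 4.2]). *For every PCF map $F_a\in\mathcal L^\pm_{t_k}$ there is a PCF map $F_b$, not in the conjugate limb, such that $F_a$ and $F_b$ are not mateable.*

By contrast, two PCF quadratic polynomials fail to be mateable only when they lie in conjugate limbs (Rees, Shishikura and Tan [T]).

**Previous work.** The only earlier proof I know is Sharland's. It attaches a rotation set of the tripling map to each limb with a rotation number, and counts the possible sets by Goldberg's classification [G]. It distinguishes the sets of different limbs using the gap theory of rotation sets [Z] and Milnor's theorem on the parameter rays landing at roots of limbs [M2]. Equality of the two counts then yields the required limb, and non-mateability is deduced from results of Shishikura and Tan [ST]. Petersen and Zakeri [PZ] have since described the ray angles of all periodic limbs, using their general theory of periodic orbits of circle coverings.

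**What is new.** The contribution is the proof, which uses none of these results. External rays cut the circle into $2q$ arcs, two of which are "long", in positions $0$ and $m=2k-1$. Replacing $t_k$ by $t_{1-k}$ moves the long arcs to positions $-m$ and $0$. Since
$$\{-m,0\}+m=\{0,m\},$$
the two configurations agree after shifting the indices by $m$. Since $m$ is odd, the two maps pair the rays in opposite ways, and in the mating the rays close up into one loop.

The complete proof is in §3. Section 4, which is not needed for the theorem, recovers Sharland's explicit description of the partner limb, also without parameter rays.

Several ingredients are classical. The preimage count in Step 1 is the sector argument of Goldberg and Milnor [GM]. The long arcs are the "major gaps" of [S, Z], and recovering a rotation set from its gap lengths is a familiar device [G, Z]. The idea that loops of rays give Levy cycles appears in [T, ST]. We prove what we use of each.

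## 2. Definitions and background

**Limbs** [M2]. Let $f=F_a$ have connected filled Julia set $K$. Let $U$ be the immediate basin of $a$, and suppose $-a\notin U$. Then $\partial U$ is a Jordan curve, parametrized by the landing points $\beta(t)$ of the internal rays, and $f(\beta(t))=\beta(2t)$. We write $R_f(\theta)$ for the external ray of angle $\theta$.

The map $f$ has *critical angle* $\tau$ if $\beta(\tau)$ equals $-a$ or separates $-a$ from $U$ in $K$. The maps with critical angle $\tau$ form two disjoint limbs $\mathcal L^\pm_\tau$. The sign is that of $\operatorname{Re}a$ if $\tau\ne0$, and that of $-\operatorname{Im}a$ if $\tau=0$. There are two symmetries.

- The map $z\mapsto -z$ conjugates $F_a$ to $F_{-a}$. It preserves internal angles and adds $1/2$ to external angles. The maps $F_a$ and $F_{-a}$ lie in different limbs.
- The map $z\mapsto\bar z$ conjugates $F_a$ to $F_{\bar a}$ and negates all angles. The limb of $F_{\bar a}$ is called *conjugate* to the limb of $F_a$.

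We use two standard facts.

**(A)** *For a PCF polynomial, every periodic point $z$ in the Julia set is repelling. A finite positive number of external rays land at $z$, and each sector between them contains exactly one component of $K\setminus\{z\}$.* See [M1, §§14, 18, 19] and [Mc, §6.1] or [Sc, Lemma A.8].

**(B)** *Every angle $\tau$ that is periodic under doubling is the critical angle of some PCF map $F_c$.*

Fact (B) is part of the basic description of $\mathcal S_1$ [M2, R], and [S] uses it tacitly. It also follows from Poirier's theorem [P] that every expanding abstract Hubbard tree is realized by a PCF polynomial. Take the star with an edge $[o,v_t]$ in direction $t$ for each $t$ in the orbit of $\tau$. Let $o\mapsto o$ and $v_t\mapsto v_{2t}$, with local degree $2$ at $o$ and $v_\tau$. Expansion is automatic, since every vertex lies on a critical cycle. In the resulting cubic the edges leave $o$ along internal rays of angles $t+\eta$, for some constant $\eta$, and invariance forces $\eta=0$. So the critical angle is $\tau$.

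**Matings.** Let $f=F_a$ and $g=F_b$ be PCF. Add a circle at infinity to each dynamical plane, and glue the angle $\theta$ of $f$ to the angle $-\theta$ of $g$. This gives a sphere $\Sigma$, whose equator we parametrize by the angles of $f$. The *formal mating* $M:\Sigma\to\Sigma$ equals $f$ on one hemisphere and $g$ on the other. Let $P$ be its postcritical set. As in [S, ST], $f$ and $g$ are *mateable* if every irreducible obstruction of $M$ is a removable Levy cycle.

We need these notions only for one curve. Let $\gamma\subset\Sigma\setminus P$ be a Jordan curve with at least two points of $P$ on each side. It is a *Levy curve* if some component of $M^{-1}(\gamma)$ is homotopic to $\gamma$ in $\Sigma\setminus P$ and maps to $\gamma$ with degree one. A Levy curve is an irreducible obstruction.

For $\gamma$ to be removable, $M$ must in particular be injective on a disc that is isotopic rel $P$ to one side of $\gamma$. But $a$ and $b$ are critical points that belong to $P$. Hence:

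> If a Levy curve separates $a$ from $b$, then $f$ and $g$ are not mateable.

## 3. Proof of the theorem

### Step 1. Two long arcs

Let $f=F_a$ be PCF with critical angle $t_k$, and put $m=2k-1$.

The points $z_j=\beta(t_j)$ form a repelling cycle, so none of them is critical. Thus $f$ carries the external rays at $z_j$, together with the internal ray, bijectively to those at $z_{j+p}$, preserving cyclic order. By (A), the external rays at $z_k$ separate $-a$ from $U$. So at least two external rays land at each $z_j$.

The two external rays adjacent to the internal ray at $z_j$ bound an open sector $W_j$ disjoint from $U$, called the *wake*. We have $-a\in W_k$. Let $(\theta_{2j-1},\theta_{2j})$ be the positively oriented arc of angles of the rays in $W_j$.

Since rays do not cross, $\theta_1,\dots,\theta_{2q}$ are in positive cyclic order. With indices mod $2q$,
$$3\theta_i=\theta_{i+2p}.\tag{1}$$
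Put $I_i=(\theta_i,\theta_{i+1})$, and define
$$e_i=3|I_i|-|I_{i+2p}|.$$

**Claim.** *We have $e_0=e_m=1$, and all other $e_i$ vanish. Moreover $f(-a)\in W_{k+p}$.*

*Proof.* By (1), $e_i$ is an integer. It exceeds $-1$, so $e_i\ge0$. The sum of the $e_i$ over the even indices is twice the total length of the even arcs, and likewise for the odd indices. These two sums are therefore positive integers with total $2$. So $e_i=1$ for exactly one even and one odd index, and $e_i=0$ otherwise.

*The even index is $0$.* For $q=1$ there is no other choice. For $q\ge2$, all rays landing at the fixed point $\beta(0)$ have angles in $I_0$, so the image of $I_0$ under tripling meets $I_0$. If $e_0$ were $0$, this image would be $I_{2p}$, which is disjoint from $I_0$.

*The odd index is $m$.* Truncate $W_k$ by a high equipotential. The image of its boundary is the boundary of a truncation of $W_{k+p}$, plus $e_m$ full turns along an equipotential. By the argument principle, each point of $W_{k+p}$ has $e_m+1$ preimages in $W_k$, and each point outside $\overline{W_{k+p}}$ has $e_m$, counted with multiplicity. As $-a\in W_k$ is critical, every point near $f(-a)$ has at least two. Since $e_m\le1$, this forces $e_m=1$ and $f(-a)\in\operatorname{int}\overline{W_{k+p}}=W_{k+p}$. ∎

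### Step 2. The shift

Let $h=F_c$ be any PCF map with critical angle $t_{1-k}$, and denote its data by primes. By the Claim, $e'_i=1$ exactly for $i=0$ and for $i=2(1-k)-1=-m$. Hence
$$e_i=e'_{i-m}\quad\text{for all } i.$$
The differences $d_i=|I_i|-|I'_{i-m}|$ therefore satisfy $d_{i+2p}=3d_i$. Iterating $q$ times gives $d_i=3^qd_i$, so $d_i=0$.

It follows that $\delta=\theta_i-\theta'_{i-m}\in\mathbb R/\mathbb Z$ is independent of $i$. By (1), $3\delta=\delta$, so $\delta\in\{0,1/2\}$. Replacing $c$ by $-c$ adds $1/2$ to every $\theta'_i$. So for exactly one choice of the sign of $c$,
$$\theta_i=\theta'_{i-m}\quad\text{for all } i.\tag{2}$$
Make this choice, and put $b=\bar c$ and $g=F_b$.

### Step 3. The loop

Let $E_i\subset\Sigma$ be the closed arc formed by $R_f(\theta_i)$, $R_g(-\theta_i)$, their common point on the equator and their two landing points.

For odd $i$, the arcs $E_i$ and $E_{i+1}$ share their endpoint in the hemisphere of $f$. For even $i$, the index $i-m$ is odd, so by (2) they share their endpoint in the hemisphere of $g$. These $2q$ endpoints are distinct. Hence
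$$C=E_1\cup\dots\cup E_{2q}$$
is a Jordan curve.

The curve $C$ crosses the equator exactly at the points $\theta_i$. So the even arcs $I_i$ lie on one side $D$ of $C$, and the odd arcs lie on the other side $D'$. In the hemisphere of $f$, the wakes border the odd arcs, and the remaining region, which contains $a$, borders the even arcs. In the hemisphere of $g$ the parities are reversed. By the Claim, both free critical values lie in wakes, so
$$a,\ g(-b)\in D,\qquad b,\ f(-a)\in D'.\tag{3}$$
These are four distinct points of $P$.

By (1), $M$ maps $E_i$ homeomorphically onto $E_{i+2p}$, preserving the hemispheres and the parity of the index. Thus $M$ restricts to an orientation-preserving homeomorphism of $C$. There is no critical point on $C$, so $M$ is injective near $C$ and preserves its two sides there.

Choose a thin open annulus in $D\setminus P$ that has $C$ as one boundary component. If $\gamma'$ is a core curve of this annulus close enough to $C$, then $\gamma=M(\gamma')$ is also a core curve, and $M:\gamma'\to\gamma$ is a homeomorphism. By (3), $\gamma$ is a Levy curve separating $a$ from $b$. Hence $F_a$ and $F_b$ are not mateable.

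### Step 4. Avoiding the conjugate limb

If $t_{1-k}\ne t_k$, use (B) to supply the map $h$ in Step 2. Then $F_b$ has critical angle $-t_{1-k}$, whereas maps in the conjugate limb have critical angle $-t_k$.

If $t_{1-k}=t_k$, which includes the case $q=1$, use $c=\pm a$ in Step 2. The choice $c=a$ violates (2), because $m$ is odd and so $\theta_i\ne\theta_{i-m}$. Hence $b=-\bar a$, and $F_{-\bar a}$ does not lie in the limb of $F_{\bar a}$.

This proves the theorem. ∎

**Remark.** The maps are not topologically mateable either. The curve $C$ lies in one ray-equivalence class. Every other class is connected and so lies in $D$ or in $D'$, and the classes $\{a\}$ and $\{b\}$ lie on opposite sides. If the quotient of $\Sigma$ were a sphere, removing one point would therefore disconnect it.

**Example.** Take the cycle $\{1/7,2/7,4/7\}$ and $f\in\mathcal L^+_{4/7}$, so that $k=3$ and $m=5$. In units of $1/26$, the angles $\theta_1,\dots,\theta_6$ are $1,2,3,6,9,18$. The map $f$ pairs them as $\{1,2\},\{3,6\},\{9,18\}$. The map $h$ has critical angle $1/7$ and pairs them as $\{2,3\},\{6,9\},\{18,1\}$. Together these pairs form a hexagon.

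## 4. Supplement: naming the partner limb

Steps 2 and 3 apply to every PCF map with critical angle $t_{1-k}$. To name the partner limb, it remains only to determine the sign of $c$.

**Lemma.** *Let $F_a$ be a PCF map in a limb. If $\operatorname{Re}a>0$, the external ray of angle $0$ lands at $\beta(0)$. If $\operatorname{Re}a<0$, the external ray of angle $1/2$ does.*

*Proof.* By symmetry, assume $\operatorname{Re}a>0$. In the coordinate $w=z-a$ the map is $Q(w)=w^2(w+3a)$. The external ray of angle $0$ starts from $\infty$ in the positive real direction, and the internal ray of angle $0$ starts from $0$ in the direction $\bar a$. Both start in the half-plane $H=\{\operatorname{Re}w>0\}$.

Follow either ray from its start. The point $Q(w)$ is an earlier point of the same ray. The identity of principal arguments
$$2\arg w=\arg Q(w)-\arg(w+3a)$$
holds near the start, and by continuity it holds up to and including a first point of $\partial H$, if there is one. At such a point the left side is $\pm\pi$. The right side has absolute value less than $\pi$, since $Q(w)$ and $w+3a$ lie in $H$. So neither ray leaves $H$, and both land at nonzero fixed points in $\overline H$.

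The two nonzero fixed points solve $w^2+3aw-1=0$. Their sum has negative real part, so at most one lies in $\overline H$. Hence the rays land together. ∎

**Corollary** (compare [S, Proposition 3.7 and Lemma 3.18]). *If $q\ge2$, no PCF map in $\mathcal L^\pm_{t_k}$ is mateable with any PCF map in $\mathcal L^\mp_{-t_{1-k}}$.*

*Proof.* Call the maps $F_a$ and $F_b$, and choose $c\in\{\bar b,-\bar b\}$ satisfying (2). The rays landing at $\beta(0)$ have angles in $I_0$ for $F_a$, and in $I'_0=I_m$ for $F_c$. These arcs are disjoint, so by the Lemma $\operatorname{Re}a$ and $\operatorname{Re}c$ have opposite signs. Hence $c=\bar b$, and Step 3 applies. ∎

The angle $-t_{1-k}$ is the $k$-th point of the cycle with rotation number $-p/q$, so this is exactly Sharland's complementary limb. We do not address his conjecture that conjugate and complementary limbs account for all non-mateable pairs.
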